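\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\QED}{\mbox{}\hfill\rule{5.6pt}{6pt}\medskip\par}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\oO}{\overline\Omega}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\osc}{osc}

\title{Mass-dissipating reaction-diffusion systems of porous medium type have bounded solutions up to the optimal growth, in any space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider systems $\partial_ta_i-d_i\Delta a_i^{m_i}=Q_i(a)$, $m_i\geq1$, whose reaction terms preserve nonnegativity, do not create mass, and grow like $|a|^q$. Let $m=\min_i m_i$. We prove that solutions are global and bounded, uniformly in time, for $q<m+1$ and in every dimension $N$. For polynomial reactions the endpoint $q=m+1$ is included. For $N\geq3$, boundedness was previously known when $q<m+4/(N+2)$. The exponent $m+1$ is optimal: for every $q>m+1$ and $N\geq2$ we construct a system of this class that blows up in finite time. The proof rests on a weak norm of the total mass, and on a H\"older estimate for its potential, which solves a degenerate fully nonlinear equation.
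\end{abstract}

\vspace*{.3cm}
{\small
\noindent{\bf Keywords.} Reaction-diffusion systems. Nonlinear diffusion. Global boundedness. Blow-up.\\[.2cm]
\noindent{\bf Math.~Subject Classification.} 35K57, 35K65, 35B45, 35B44.}

\section{Introduction}

The model case of this work is the system
\begin{equation}\label{model}
\partial_ta_i-d_i\Delta a_i^{m_i}=(-1)^{i+1}(a_2a_4-a_1a_3),\qquad i\in\{1,2,3,4\},\ t>0,\ x\in\Omega,
\end{equation}
with $d_i>0$, $m_i\geq1$ and no-flux boundary conditions. Here $\Omega\subset\R^N$ is a smooth bounded connected domain, with outer normal $\mathbf n$. The unknowns are the concentrations of four species that react according to $A_1+A_3\rightleftharpoons A_2+A_4$. The case $m_i=1$ is Fick's law. The case $m_i>1$ describes filtration through a porous medium, or dispersal that increases with crowding. We ask whether bounded data produce bounded solutions. The reaction conserves the total mass, but the species diffuse according to different laws, so that no maximum principle is available for their sum.

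The same question arises for any network of reactions. We therefore study
\begin{equation}\label{sys}
\begin{array}{ll}
\partial_ta_i-\Delta\varphi_i(a_i)=Q_i(t,x,a)\quad&\text{in }(0,\infty)\times\Omega,\qquad i\in\{1,\dots,p\},\\[.15cm]
\dn\varphi_i(a_i)=0&\text{on }(0,\infty)\times\partial\Omega,\qquad a\big|_{t=0}=a^0.
\end{array}
\end{equation}
The functions $\varphi_i\in C([0,\infty))\cap C^\infty((0,\infty))$ satisfy $\varphi_i(0)=0$, $\varphi_i'>0$ on $(0,\infty)$, and
\begin{equation}\label{diff}
\delta_\star s^{m_i-1}\leq\varphi_i'(s)\leq\delta^\star s^{m_i-1}\qquad\text{for }s\geq1,
\end{equation}
with $m_i\geq1$ and $0<\delta_\star\leq\delta^\star$. We set
\[
m=\min_im_i,\qquad I=\{i:\ m_i=m\},\qquad J=\{j:\ m_j>m\},\qquad |a|=\sum_i|a_i|.
\]
At high concentration, the species of $I$ diffuse more slowly than those of $J$. The function $Q$ is locally Lipschitz on $[0,\infty)\times\oO\times[0,\infty)^p$. For some $K>0$ and $q\geq1$, we consider the conditions
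\begin{enumerate}
\item[h1)] $Q_i(t,x,a)\geq0$ whenever $a_i=0$,
\item[h2)] $\sum_iQ_i(t,x,a)\leq0$,
\item[h3)] $Q_i(t,x,a)\leq K(1+|a|)^q$ for every $i$,
\item[h4)] $Q_j(t,x,a)\geq-Ka_j(1+|a|)^{q-1}$ for every $j\in J$.
\end{enumerate}
Conditions h1) and h2) express the preservation of nonnegativity and the dissipation of mass. A weighted inequality $\sum_i\lambda_iQ_i\leq0$ with $\lambda_i>0$ reduces to h2) by rescaling the unknowns. Condition h4) is needed only for the endpoint exponent, and it is void if all the $m_i$ are equal. It follows from h1) when $|\nabla_aQ|\leq K(1+|a|)^{q-1}$, hence for all mass action kinetics of order at most $q$. No entropy inequality is assumed.
\\

For linear diffusion, we refer to the survey \cite{Pie}. Conditions h1)--h2) alone do not prevent blow-up \cite{PS1,PS2}. Quadratic systems are globally well posed in every dimension. This was proved on $\R^N$ by Kanel \cite{Kan}, by Caputo, Goudon and Vasseur \cite{CGV} and Souplet \cite{Sou} under an entropy inequality, and by Fellner, Morgan and Tang \cite{FMT} under mass control alone. Short proofs for the four-species system were recently given in \cite{BDD2}.

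For nonlinear diffusion the theory has a gap. Laamri and Pierre \cite{LP} obtained an estimate of $a_i$ in $L^{m_i+1}$ by duality, and deduced the existence of global weak solutions for $q<m+1$. Weak and renormalized solutions are further studied in \cite{LPe,FFKT}. Boundedness was addressed by Fellner, Latos and Tang \cite{FLT}, which is the work closest to ours. Starting from the duality estimate, and for $m>1$, they prove that solutions are bounded on finite time intervals if
\begin{equation}\label{old}
q<m+\min\Big(1,\frac4{N+2}\Big).
\end{equation}
To our knowledge this range has not been enlarged under h1)--h3). For \eqref{model} it requires $m_i>6/5$ in dimension three, and $m_i$ close to $2$ in high dimension, although the case $m_1=\dots=m_4=1$ is settled. It was thus an open problem whether the weak solutions of the range $q<m+1$ are bounded, and what the true threshold is.

The dimension enters \eqref{old} because a Lebesgue norm is used as the starting point. The key idea of \cite{CGV}, which builds on \cite{CV}, is to measure the total mass $M=\sum_ia_i$ through its potential $\Phi=\Delta^{-1}M$ instead. It has two parts.
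\begin{itemize}
\item The potential is bounded. Since $M\geq0$, this controls the local mass at every scale. For $m_i=m$, the natural scaling of \eqref{sys} is
\[
a\longmapsto\epsilon^{2/(q-m)}a\big(\epsilon^{2(q-1)/(q-m)}t,\epsilon x\big).
\]
It multiplies $\Phi$ by $\epsilon^{2/(q-m)-2}$. The critical exponent is therefore $q=m+1$, whatever the dimension.
\item The potential is H\"older continuous. This gives the small gain that is needed at the critical exponent.
\end{itemize}
In \cite{CGV} the second point comes from a linear uniformly parabolic equation for $\Phi$. Here one has, at best, $\partial_t\Phi\simeq(\Delta\Phi)^m$, which is degenerate. If the exponents differ, $\partial_t\Phi$ is not even comparable to a function of $\Delta\Phi$. We show that the idea can nevertheless be carried out, and that it gives the optimal exponent.

By a solution of \eqref{sys} on $[0,T)$ we mean a nonnegative weak solution such that, for all $T'<T$, $a_i\in L^\infty((0,T')\times\Omega)\cap C([0,T'];L^1(\Omega))$ and $\varphi_i(a_i)\in L^2(0,T';H^1(\Omega))$.

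\begin{theo}\label{T:model}
Let $N\geq1$, $d_i>0$ and $m_i\geq1$. For any nonnegative $a^0\in L^\infty(\Omega)^4$, the system \eqref{model} has a unique global solution, and it is bounded on $(0,\infty)\times\Omega$.
\end{theo}

\begin{theo}\label{T:main}
Let $N\geq1$. There exists $\nu_0>0$, depending only on $\Omega$, $p$ and the functions $\varphi_i$, with the following property. Assume h1)--h3), and either
\begin{enumerate}[label=(\roman*)]
\item $q<m+1$, or
\item $q\leq m+1+\nu_0$ and h4).
\end{enumerate}
Then, for any nonnegative $a^0\in L^\infty(\Omega)^p$, the system \eqref{sys} has a unique global solution, and
\[
\sup_{t\geq0}\|a(t)\|_{L^\infty(\Omega)}\leq C\big(\Omega,p,(\varphi_i)_i,K,q,\|a^0\|_{L^\infty}\big).
\]
\end{theo}

\begin{theo}\label{T:blow}
Let $N\geq2$, $1\leq m_1<m_2$, $d_1,d_2>0$, $\varphi_i(s)=d_is^{m_i}$, and $q>m_1+1$. There exist $Q=(Q_1,Q_2)$ satisfying h1), h2) and $|Q|\leq K(1+|a|)^q$, and smooth positive data, such that the solution of \eqref{sys} blows up at a finite time $T$, with
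\[
\|a_1(t)\|_{L^\infty(\Omega)}\geq c\,(T-t)^{-1/(q-1)}.
\]
If $\Omega$ is a ball, the same holds for a system with four species, exponents $(m_1,m_2,m_2,m_2)$, and reaction terms that do not depend on $(t,x)$.
\end{theo}

Theorem~\ref{T:model} is the case $q=2\leq m+1$ of Theorem~\ref{T:main}. More generally, every mass-dissipating network of order $q$ has bounded solutions as soon as $m_i\geq\max(1,q-1)$. This covers third order reactions with $m_i=2$. It also covers quadratic reactions with uniformly elliptic diffusivities $\varphi_i'(a_i)$.

Theorems~\ref{T:main} and~\ref{T:blow} show that $m+1$ is the exact threshold of the class h1)--h3) for $N\geq2$. In contrast with linear diffusion \cite{CGV}, no superquadratic growth is admissible in this class once a linearly diffusing species is coupled to one with $m_j>1$. We do not determine the threshold of the smaller class h1)--h4), which lies strictly above $m+1$. Nor do we decide whether h4) can be dropped when $q=m+1$ and $J\neq\emptyset$.

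We borrow several other ideas. Bouton, Desvillettes and Dietert \cite{BDD1,BDD2} observed, for linear equations, that monotonicity in time simplifies the H\"older estimate. They also used the regularity of a potential to close energy estimates through an interpolation inequality. Intrinsic scaling is due to DiBenedetto \cite{DiB}. An auxiliary species that restores mass conservation appears in \cite{FMT}. In Theorem~\ref{T:blow} we follow Pierre and Schmitt \cite{PS1} in choosing the solution first and the reaction afterwards.

Section~\ref{S:steps} reduces Theorem~\ref{T:main} to three statements. The potential is bounded in Section~\ref{S:weak}, and the H\"older estimate is proved in Section~\ref{S:holder}. Section~\ref{S:end} applies it to the slow species, which ends the proof. Section~\ref{S:blow} contains the blow-up example, and the Appendix proves a lemma on scalar equations.

\section{Main steps of the proof}\label{S:steps}

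\subsection{A priori bound; global existence and uniqueness}

We call \emph{regular solution} a positive solution of \eqref{sys} that is classical on $[0,T]\times\oO$, with H\"older continuous derivatives. Until Section~\ref{S:blow}, $c$ and $C$ denote positive constants that depend only on $\Omega$, $p$, the $\varphi_i$, $K$, $q$ and an upper bound for $\|a^0\|_{L^\infty}$. They do not depend on $T$ or on $\min a_i$.

\begin{proposition}\label{P:apriori}
Under the assumptions of Theorem~\ref{T:main}, every regular solution satisfies $|a|\leq C$ on $[0,T]\times\oO$.
\end{proposition}

\noindent
The proof uses only the inequalities h2)--h4), evaluated along the solution.

Theorem~\ref{T:main} follows by approximation. For $0<\epsilon<1$, replace $Q$ by $Q(t,x,(a-\epsilon)_+)$, where the positive part is taken componentwise. This preserves h2)--h4). Choose smooth data, constant near $\partial\Omega$, with values in $[\epsilon,\|a^0\|_{L^\infty}+1]$, that converge to $a^0$ in $L^1$. By h1), the local classical solution satisfies $a_i^\epsilon\geq\epsilon$. Each equation is then uniformly parabolic as long as $a^\epsilon$ is bounded. The H\"older and Schauder estimates for scalar equations \cite{LSU}, together with Proposition~\ref{P:apriori}, show that $a^\epsilon$ is global and uniformly bounded.

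Two bounded weak solutions of $\partial_tu-\Delta\varphi_i(u)=F$ with no-flux conditions satisfy the classical contraction estimate \cite{Vaz}
\[
\|u(t)-\tilde u(t)\|_{L^1}\leq\|u(0)-\tilde u(0)\|_{L^1}+\int_0^t\|F-\tilde F\|_{L^1}\ud s.
\]
Since $Q$ is locally Lipschitz, Gronwall's lemma shows that $(a^\epsilon)$ is a Cauchy family in $C([0,T];L^1)$ for every $T$. Testing with $\varphi_i(a_i^\epsilon)$ bounds this function in $L^2(0,T;H^1)$, so the limit is a solution. The same contraction estimate gives uniqueness.

From now on $a$ is a regular solution on $[0,T]$, and
\[
A=1+\max_i\ \sup_{[0,T]\times\Omega}a_i.
\]
By h3) and comparison with the equation $y'=K(1+py)^q$, there is $t_1\in(0,1]$, with $t_1\geq c$, such that
\begin{equation}\label{short}
a_i\leq k_0:=\|a^0\|_{L^\infty}+1\qquad\text{for }t\leq t_1.
\end{equation}
We may thus assume $T>t_1$. Our goal is an inequality $A\leq CA^\theta$ with $\theta<1$.

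\subsection{The key intermediate statements}

Below, $\Delta$ carries the Neumann condition. For $g\geq0$ and $0<r\leq1$, the weak norm of $g$ at scale $r$ is
\[
[g]_r=\big\|(r^{-2}-\Delta)^{-1}g\big\|_{L^\infty(\Omega)}.
\]
It is nondecreasing in $g$. The first statement turns a bound in this norm into a pointwise bound. It is proved in Appendix~\ref{A:DG}.

\begin{lemma}[De Giorgi type lemma]\label{L:DG}
Fix $i$. Let $F,\omega>0$ and $r\in(0,1]$ be constants such that
\[
\partial_ta_i-\Delta\varphi_i(a_i)\leq F,\qquad[a_i(t)]_r\leq\omega\qquad\text{for }t\in[t_1,T].
\]
Then, for every $\epsilon>0$,
\[
\sup_{[0,T]\times\Omega}a_i\leq C_\epsilon(1+F)^\epsilon\Big(1+(\omega F)^{1/(m_i+1)}+\omega r^{-2}\Big).
\]
\end{lemma}

Next, we introduce the total mass and the total pressure,
\[
M=\sum_ia_i,\qquad P=\sum_i\varphi_i(a_i).
\]
We write $\bar g$ for the mean of $g$ over $\Omega$. Let $\Phi(t)$ be the solution with mean zero of $\Delta\Phi=M-\bar M$, $\dn\Phi=0$.

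\begin{proposition}\label{P:weak}
Assume h2). For $x\in\oO$ and $0\leq s\leq t\leq T$ with $t-s\leq1$,
\[
|\Phi(t,x)|\leq C,\qquad[M(t)]_1\leq C,\qquad\int_s^t\big(1+M(\tau,x)\big)^m\ud\tau\leq C.
\]
\end{proposition}

\noindent
We apply Lemma~\ref{L:DG} with $r=1$, $\omega=C$ and $F=CA^q$.

\begin{coro}\label{C:first}
Assume h2) and h3). For every $i$ and $\epsilon>0$, $\sup a_i\leq C_\epsilon A^{q/(m_i+1)+\epsilon}$.
\end{coro}

\noindent
If $q<m+1$, all these exponents are less than $1$ for small $\epsilon$. This proves Proposition~\ref{P:apriori} in case (i).

We turn to case (ii). Set
\begin{equation}\label{kappa}
\kappa=\frac{m'-m}{2(m'+1)}\quad\text{with }m'=\min_{j\in J}m_j,\qquad\quad\nu_0=\frac{\alpha\kappa}8.
\end{equation}
If $J=\emptyset$ we take $\kappa=1/2$. The number $\alpha\in(0,1)$ is the H\"older exponent fixed in Section~\ref{S:end}; it depends only on $\Omega$, $p$ and the $\varphi_i$. Conditions h3) and h4) become weaker as $q$ increases, so we may assume $q=m+1+\nu_0$. For $j\in J$ we have $q/(m_j+1)\leq1-2\kappa+\nu_0/2$. Corollary~\ref{C:first} with $\epsilon=\kappa/2$ then gives
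\begin{equation}\label{fast}
\sup a_j\leq CA^{1-\kappa-\nu_0},\qquad j\in J.
\end{equation}
For the slow species, we show that the weak norm is small at a scale larger than $A^{-1/2}$.

\begin{proposition}\label{P:gain}
Assume h2)--h4) with $q=m+1+\nu_0$, and define $r$ by $r^{-2}=A^{1-\kappa/2}$. If $A\geq C$, then
\[
[a_i(t)]_r\leq CA^{-\alpha\kappa/4}\qquad\text{for }i\in I,\ t\in[t_1,T].
\]
\end{proposition}

\noindent
We apply Lemma~\ref{L:DG} once more, with this $r$, with $\omega=CA^{-2\nu_0}$ and with $F=CA^q$. For $i\in I$ we obtain
\[
\sup a_i\leq C_\epsilon A^{q\epsilon}\big(A^{1-\nu_0/(m+1)}+A^{1-\kappa/2}\big).
\]
For small $\epsilon$, this and \eqref{fast} yield $A\leq CA^\theta$ with $\theta<1$. Proposition~\ref{P:apriori} follows.
\QED

\subsection{Preliminary comments}

We collect three elementary facts.

First, let $\cN g=\int_0^\infty(e^{t\Delta}g-\bar g)\ud t$. This is the solution with mean zero of $-\Delta\cN g=g-\bar g$. The Neumann heat semigroup is positive, and $\|e^{t\Delta}g-\bar g\|_{L^\infty}\leq Ce^{-ct}\|g\|_{L^1}$ for $t\geq1$. Hence
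\begin{equation}\label{Neu}
\|\cN g\|_{L^\infty}\leq C\|g\|_{L^\infty},\qquad\qquad\cN g\geq-C\int_\Omega g\quad\text{if }g\geq0.
\end{equation}

Second, let $w\in C^2$ have a local maximum, relative to $\oO$, at a point $x$. If $x\in\partial\Omega$, assume also that $\dn w(x)\leq0$. Then
\begin{equation}\label{MP}
\Delta w(x)\leq0.
\end{equation}
Indeed $\nabla w(x)=0$ in both cases. By Taylor's formula the Hessian is nonpositive on a half-space of directions, hence on all directions.

Third, we need a substitute for $|x-x_0|^2$ that is adapted to the boundary. By the exterior ball condition, $(x-x_0)\cdot\mathbf n(x)\geq-C_\Omega|x-x_0|^2$ for $x\in\partial\Omega$ and $x_0\in\oO$. Fix $\beta\in C^\infty(\oO)$ with $1\leq\beta\leq2$ and $\dn\beta\geq4C_\Omega$, and set $D(x)=\beta(x)|x-x_0|^2$. There are $r_\Omega\in(0,1]$ and $C_D>0$, independent of $x_0$, such that
\begin{equation}\label{D}
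\dn D\geq0,\qquad|\Delta D|\leq C_D,\qquad|\nabla D|^2\geq D/2\quad\text{for }|x-x_0|\leq r_\Omega.
\end{equation}
The operator $G_r=(1-r^2\Delta)^{-1}$ is positive and preserves constants. The comparison principle gives $G_rD\leq D+C_Dr^2$, so that $G_rD(x_0)\leq C_Dr^2$. By Jensen's inequality, for $0<\alpha<1$,
\begin{equation}\label{res}
\|G_rw-w\|_{L^\infty}\leq Cr^\alpha\sup_{x\neq y}\frac{|w(x)-w(y)|}{|x-y|^\alpha}.
\end{equation}
We also note that $(r^{-2}-\Delta)^{-1}\Delta w=G_rw-w$ when $\dn w=0$.

\section{Weak norm estimate on the total mass}\label{S:weak}

This section proves Proposition~\ref{P:weak}. Let $S=-\sum_iQ_i\geq0$ and $\varsigma(t)=\int_\Omega S$. The sum of the equations is
\[
\partial_tM=\Delta P-S.
\]
Therefore $\bar M(t)\leq\bar M(0)$ and $\int_0^T\varsigma\leq C$. Since $\Phi=-\cN M$, \eqref{Neu} gives $\Phi\leq C$. As $\Phi$ has mean zero, it follows that $\|\Phi(t)\|_{L^1}\leq C$. Moreover
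\begin{equation}\label{eqPhi}
\partial_t\Phi=P-\bar P+\cN S.
\end{equation}
By \eqref{diff}, $P\geq c(1+M)^m-C\geq cM-C$.

\medskip\noindent
{\it Step 1: the mean pressure.} This step is the duality estimate of \cite{PS1,LP}. Let $y=\int_\Omega|\nabla\Phi|^2$. The operator $\cN$ is symmetric, so \eqref{eqPhi} gives
\[
\frac12y'=-\int_\Omega(M-\bar M)\,\partial_t\Phi=-\int_\Omega(M-\bar M)P+\int_\Omega S\Phi\leq-\int_\Omega(M-\bar M)P+C\varsigma.
\]
Where $M$ exceeds a large constant, we have $(M-\bar M)P\geq MP/2\geq c(M^2+P)$. Elsewhere $M$ and $P$ are bounded. Since $y\leq C\|M\|_{L^2}^2$, we obtain
\[
y'+cy+c\bar P\leq C+C\varsigma.
\]
Hence $y\leq C$ on $[0,T]$. Integrating once more, we find
\begin{equation}\label{Pbar}
\int_s^t\bar P\ud\tau\leq C\qquad\text{for }0\leq t-s\leq1.
\end{equation}

\medskip\noindent
{\it Step 2: the lower bound on $\Phi$.} We insert $P\geq cM-C\geq c\Delta\Phi-C$ and \eqref{Neu} in \eqref{eqPhi}:
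\[
\partial_t\Phi-c\Delta\Phi\geq-b(t),\qquad b=C+\bar P+C\varsigma.
\]
Take $s=(t-1)_+$. By comparison and \eqref{Pbar}, $\Phi(t)\geq e^{c(t-s)\Delta}\Phi(s)-C$. If $t\leq1$, the first term on the right is bounded in modulus by $\|\Phi(0)\|_{L^\infty}\leq C$. If $t>1$, it is bounded by $C\|\Phi(s)\|_{L^1}\leq C$. Thus $|\Phi|\leq C$.

\medskip\noindent
{\it Step 3: consequences.} We have $(1-\Delta)^{-1}M=G_1\Phi-\Phi+\bar M\leq C$. Finally, integrating \eqref{eqPhi} at a fixed point $x$ gives
\[
\int_s^tP\ud\tau=\Phi(t)-\Phi(s)+\int_s^t(\bar P-\cN S)\ud\tau\leq C.
\]
Since $(1+M)^m\leq C(1+P)$, the proof is complete.
\QED

\section{H\"older estimate for a degenerate potential}\label{S:holder}

The following statement replaces the linear H\"older estimate used in \cite{CGV}. In this section, functions are of class $C^2$ in $x$ and $C^1$ in time, up to the boundary.

\begin{proposition}\label{P:holder}
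Let $m\geq1$ and $0<c_\star\leq c^\star$. There exists $\alpha\in(0,1)$, depending only on $\Omega$, $m$, $c_\star$, $c^\star$, with the following property. Let $\ell\in(0,1]$, $L\geq1$ and $t_*=t_0+\ell^{2m}$. Let $V$ and $\mu\geq0$ be defined on $[t_0,t_*]\times\oO$, with $\dn V=0$ and
\begin{itemize}
\item[a)] $|V(t_0,\cdot)|\leq L$;
\item[b)] $|\Delta V-\mu|\leq L\ell^{-2}$;
\item[c)] $c_\star\mu^m\leq\partial_tV\leq c^\star\mu^m$.
\end{itemize}
Then, for all $x,y\in\oO$,
\[
|V(t_*,x)-V(t_*,y)|\leq C_L\big(|x-y|/\ell\big)^\alpha,
\]
where $C_L$ depends only on $L$, $\Omega$, $m$, $c_\star$, $c^\star$.
\end{proposition}

We fix $x_0\in\oO$ and write $\Omega_r=\{x\in\oO:\ |x-x_0|\leq r\}$. The proposition follows from an estimate at a single scale.

\begin{lemma}[Decay of oscillations]\label{L:osc}
There exist $\sigma\in(0,1/2]$, $\lambda\in(3/4,1)$ and $e_0\in(0,1]$, depending only on $\Omega$, $m$, $c_\star$, $c^\star$, such that the following holds. Let $r\leq r_\Omega$. Suppose that, on $[-1,0]\times\Omega_r$,
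\[
0\leq v\leq1,\qquad\mu\geq0,\qquad|r^2\Delta v-\mu|\leq e_0,\qquad c_\star\mu^m\leq\partial_sv\leq c^\star\mu^m,
\]
and that $\dn v=0$ on $\partial\Omega\cap\Omega_r$. Then $\osc\big(v,[-1/2,0]\times\Omega_{\sigma r/2}\big)\leq\lambda$.
\end{lemma}

We first deduce Proposition~\ref{P:holder}. At a point where $V(t,\cdot)$ is maximal, \eqref{MP} and b) give $\mu\leq L\ell^{-2}$, so that $\partial_tV\leq c^\star L^m\ell^{-2m}$. Since $V$ is nondecreasing in time, we have
\[
-L\leq V\leq L+c^\star L^m\qquad\text{on }[t_0,t_*]\times\oO.
\]
Set $\omega_0=2L+c^\star L^m$, $r_0=\ell\min(\sqrt{e_0},r_\Omega)$, $\varrho=\sigma/2$, and
\[
r_k=\varrho^kr_0,\qquad\omega_k=\lambda^k\omega_0,\qquad\tau_k=r_k^{2m}\omega_k^{1-m},\qquad\mathcal Q_k=[t_*-\tau_k,t_*]\times\Omega_{r_k}.
\]
Since $\varrho^2\leq\lambda/2$ and $\omega_0\geq L\geq1$, we have
\[
\tau_0\leq\ell^{2m},\qquad\tau_{k+1}\leq\tau_k/2,\qquad L\ell^{-2}r_k^2/\omega_k\leq e_0.
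\]
We claim that $\osc(V,\mathcal Q_k)\leq\omega_k$. This holds for $k=0$. If it holds for some $k$, then
\[
v(s,x)=\frac{V(t_*+\tau_ks,x)-\inf_{\mathcal Q_k}V}{\omega_k}\qquad\text{and}\qquad\frac{r_k^2}{\omega_k}\,\mu(t_*+\tau_ks,x)
\]
satisfy the assumptions of Lemma~\ref{L:osc} with $r=r_k$. Indeed, the choice of $\tau_k$ leaves c) invariant. The lemma gives the claim for $k+1$. Since $x_0$ is arbitrary, the proposition follows with $\alpha=\ln\lambda/\ln\varrho$.
\QED

\noindent
{\bf Proof of Lemma~\ref{L:osc}.}

\smallskip\noindent
{\it Step 1: a time average is regular.} Let $\psi=2\int_{-1}^{-1/2}v\ud s$. Because $m\geq1$, Jensen's inequality gives
\[
2\int_{-1}^{-1/2}\mu\ud s\leq\Big(\frac2{c_\star}\int_{-1}^{-1/2}\partial_sv\ud s\Big)^{1/m}\leq\Big(\frac2{c_\star}\Big)^{1/m}.
\]
Hence $0\leq\psi\leq1$ and $r^2|\Delta\psi|\leq1+(2/c_\star)^{1/m}$ on $\Omega_r$, and $\dn\psi=0$. The local H\"older estimate for the Neumann problem reads
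\[
\osc(\psi,\Omega_{\sigma r})\leq C\sigma^{1/2}\big(\|\psi\|_{L^\infty(\Omega_r)}+r^2\|\Delta\psi\|_{L^\infty(\Omega_r)}\big),\qquad0<\sigma\leq1/2,
\]
where $C$ depends only on $\Omega$. We fix $\sigma$ so that this oscillation is at most $1/2$. Then either $\psi\geq1/4$ on $\Omega_{\sigma r}$, or $\psi\leq3/4$ on $\Omega_{\sigma r}$.

The function $v$ is nondecreasing in time. In the first case we get $v\geq1/4$ on $[-1/2,0]\times\Omega_{\sigma r}$, and we are done. In the second case we get
\begin{equation}\label{start}
v(-1,\cdot)\leq3/4\qquad\text{on }\Omega_{\sigma r}.
\end{equation}

\smallskip\noindent
{\it Step 2: a barrier.} Assume \eqref{start}. Let $h=(1-D/(\sigma r)^2)_+$ and $\chi=h^3$. The function $\chi$ is $C^2$ and vanishes for $|x-x_0|\geq\sigma r$. It satisfies $\dn\chi\leq0$, and $\chi\geq1/8$ on $\Omega_{\sigma r/2}$. By \eqref{D},
\[
-(\sigma r)^2\Delta\chi\leq3C_Dh^2-3h(1-h)\leq\tfrac34(C_D+1)^2h^3.
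\]
Thus $-r^2\Delta\chi\leq C_1\chi$, with $C_1=(C_D+1)^2\sigma^{-2}$. We set
\[
C_2=2^mc^\star C_1^m,\qquad\eta(s)=\tfrac18e^{-C_2(s+1)},\qquad\theta=\frac{\eta(0)}{16},
\]
and we fix $e_0\leq1$ such that $2^mc^\star e_0^m<\theta$. We claim that
\[
v<b:=1-\eta(s)\chi(x)+\theta(s+1)\qquad\text{on }[-1,0]\times\Omega_{\sigma r}.
\]
This is true at $s=-1$ by \eqref{start}. It is true for $s>-1$ and $|x-x_0|=\sigma r$, since $b>1$ there. Suppose that there is a first contact point. We have $\dn(v-b)=\eta\,\dn\chi\leq0$ on $\partial\Omega$, so \eqref{MP} applies at this point and gives $r^2\Delta v\leq r^2\Delta b\leq C_1\eta\chi$. Using $\eta\chi\leq1$, we deduce
\[
\partial_sv\leq c^\star(C_1\eta\chi+e_0)^m\leq2^mc^\star\big(C_1^m\eta\chi+e_0^m\big)<C_2\eta\chi+\theta=\partial_sb.
\]
But $\partial_sv\geq\partial_sb$ at a first contact point, which proves the claim. On $[-1,0]\times\Omega_{\sigma r/2}$ it gives $v\leq1-\eta(0)/8+\theta=1-\theta$. The lemma holds with $\lambda=1-\theta$.
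\QED

\section{End of proof of Theorem~\ref{T:main}: proof of Proposition~\ref{P:gain}}\label{S:end}

Proposition~\ref{P:holder} does not apply to $\Phi$, because the fast species and the loss of mass destroy the upper bound in c). We build another potential from the slow species and one auxiliary species. The fast species enter only through an error term.

Define $\ell$ by $\ell^{-2}=A^{1-\kappa}$. We assume that $A$ is so large that $\ell^{2m}\leq t_1$. Fix $t_*\in[t_1,T]$ and set $t_0=t_*-\ell^{2m}\geq0$. By h2) and h4),
\[
\sum_{i\in I}Q_i\leq-\sum_{j\in J}Q_j\leq g:=K(1+M)^{q-1}\sum_{j\in J}a_j.
\]
Here $q-1=m+\nu_0$. By \eqref{fast} and the last estimate of Proposition~\ref{P:weak},
\begin{equation}\label{g}
\int_{t_0}^{t_*}g(t,x)\ud t\leq CA^{1-\kappa-\nu_0}A^{\nu_0}\int_{t_0}^{t_*}(1+M)^m\ud t\leq C\ell^{-2}\qquad\text{for every }x.
\end{equation}

Let $z$ solve
\[
\partial_tz-\Delta z^m=g-\sum_{i\in I}Q_i,\qquad\dn z=0,\qquad z(t_0)=1.
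\]
The source is nonnegative and H\"older continuous. Hence $z\geq1$, and $z$ is a classical solution on $[t_0,t_*]$ \cite{LSU}. We shall not need any quantitative upper bound on $z$. Set
\[
\mu=z+\sum_{i\in I}a_i,\qquad\Pi=z^m+\sum_{i\in I}\varphi_i(a_i),\qquad\text{so that}\qquad\partial_t\mu=\Delta\Pi+g.
\]
Since $z\geq1$, \eqref{diff} yields $c_\star\mu^m\leq\Pi\leq c^\star\mu^m$, with constants that depend only on $p$ and the $\varphi_i$. The exponent $\alpha$ in \eqref{kappa} is the one that Proposition~\ref{P:holder} associates with these constants.

Consider
\[
V(t)=\Phi(t_0)+\int_{t_0}^t\Pi\ud\tau.
\]
It satisfies $\dn V=0$ and c). It satisfies a) by Proposition~\ref{P:weak}. Moreover,
\[
\Delta V(t)-\mu(t)=\sum_{j\in J}a_j(t_0)-\bar M(t_0)-1-\int_{t_0}^tg\ud\tau.
\]
By \eqref{fast} and \eqref{g}, the right-hand side is bounded in modulus by $C\ell^{-2}$. Thus b) holds too, with $L\leq C$, and Proposition~\ref{P:holder} applies.

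For $i\in I$ we have $a_i\leq\mu\leq\Delta V+L\ell^{-2}$. By \eqref{res}, for every $r\leq\ell$,
\[
[a_i(t_*)]_r\leq\|G_rV(t_*)-V(t_*)\|_{L^\infty}+L(r/\ell)^2\leq C(r/\ell)^\alpha.
\]
For $r^{-2}=A^{1-\kappa/2}$ we have $r/\ell=A^{-\kappa/4}$. This proves Proposition~\ref{P:gain}, and with it Theorems~\ref{T:main} and~\ref{T:model}.
\QED

\section{Blow-up above the critical growth: proof of Theorem~\ref{T:blow}}\label{S:blow}

In the example, the fast species is much less concentrated than the slow one, but it carries a comparable pressure. It can thus move mass at leading order while storing almost none of it. We write $m=m_1$, $n=m_2$, and
\[
\sigma=\frac2{q-m}\in(0,2),\qquad\gamma=\sigma(q-1),\qquad\text{so that}\qquad\sigma q=\sigma m+2=\sigma+\gamma.
\]
The notation $f\simeq g$ means $cg\leq f\leq Cg$.

\begin{lemma}\label{L:prof}
There exist smooth radial functions $U$, $Z$, $E$ on $\R^N$ such that
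\begin{itemize}
\item[a)] $\gamma^{-1}(\sigma U+y\cdot\nabla U)=\Delta Z-E$;
\item[b)] $U\simeq(1+|y|)^{-\sigma}$, $Z\simeq(1+|y|)^{-\sigma m}$, $E\simeq(1+|y|)^{-\sigma q}$;
\item[c)] $Z=c_1|y|^{-\sigma m}$ and $U=c_2|y|^{-\sigma}+c_3|y|^{-\sigma q}$ for large $|y|$;
\item[d)] $Z\geq2^{m+1}d_1U^m$.
\end{itemize}
\end{lemma}

\Proof
For a smooth radial function $h$ and $r=|y|$, let
\[
\mathcal Ih=\gamma\int_0^1\theta^{\sigma-1}h(\theta y)\ud\theta=\gamma r^{-\sigma}\int_0^rs^{\sigma-1}h(s)\ud s.
\]
This function is smooth and solves $\gamma^{-1}(\sigma+y\cdot\nabla)\mathcal Ih=h$. If $|h|\leq C(1+r)^{-\sigma q}$, then $|\mathcal Ih|\leq C(1+r)^{-\sigma}$.

Let $\zeta$ be smooth, with $0\leq\zeta\leq1$, $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. For $L\geq1$, set $Z_1=\frac{r^2}{1+r^2}\zeta(r/L)$. Two integrations by parts give
\[
\int_0^rs^{\sigma-1}\Delta Z_1\ud s=r^{\sigma-2}\big(rZ_1'+(N-\sigma)Z_1\big)+(N-\sigma)(2-\sigma)\int_0^rs^{\sigma-3}Z_1\ud s.
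\]
We have $\sigma<2\leq N$. The last term is therefore at least $c\min(r,1)^\sigma$, with $c$ independent of $L$. The first term on the right is nonnegative for $r\leq L$, and it is at least $-CL^{\sigma-2}$ for $r\geq L$. We fix $L$ large, and obtain $\mathcal I\Delta Z_1\simeq(1+r)^{-\sigma}$.

Let $Z_2$ and $E_2$ be smooth positive radial functions, equal to $r^{-\sigma m}$ and $r^{-\sigma q}$ respectively for $r\geq1$. For small $\epsilon>0$, the functions
\[
Z=Z_1+\epsilon Z_2,\qquad E=\epsilon E_2,\qquad U=\mathcal I(\Delta Z-E)
\]
satisfy a) and b). They satisfy c) because $\Delta Z-E$ is a multiple of $r^{-\sigma q}$ for large $r$. Finally, replace $(Z,U,E)(y)$ by $(Z,B^{-2}U,B^{-2}E)(y/B)$. This preserves a)--c) and multiplies $\inf(Z/U^m)$ by $B^{2m}$. Hence d) holds for large $B$.
\QED

We may assume $0\in\Omega$. For $0<T\leq1$ and $0\leq t<T$, set $R=(T-t)^{1/\gamma}$, $\rho=|x|+R$, and
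\[
u=R^{-\sigma}U(x/R),\qquad\Pi=R^{-\sigma m}Z(x/R).
\]
By c), where $|x|/R$ is large we have $u=c_2|x|^{-\sigma}+c_3(T-t)|x|^{-\sigma q}$ and $\Pi=c_1|x|^{-\sigma m}$. Thus $u$ and $\Pi$ are smooth up to $t=T$, except at $x=0$. In the remaining region we have $\rho\simeq R$. It follows that, with constants independent of $T$,
\begin{equation}\label{ss}
\begin{array}{lll}
u\simeq\rho^{-\sigma},&|\nabla^ku|\leq C\rho^{-\sigma-k},&|\partial_tu|\leq C\rho^{-\sigma q},\\[.15cm]
\Pi\simeq\rho^{-\sigma m},\quad&|\nabla^k\Pi|\leq C\rho^{-\sigma m-k},\quad&|\partial_t\Pi|\leq C\rho^{-\sigma m-\gamma}
\end{array}
\end{equation}
for $k\leq2$. By a) and b), we also have $\partial_tu-\Delta\Pi\leq-c\rho^{-\sigma q}$.

Let $\chi\in C_c^\infty(\Omega)$ satisfy $0\leq\chi\leq1$ and $\chi=1$ near $0$. For a constant $C_0\geq2^{2m}d_1$, define
\[
u_1=\chi u+2-\frac tT,\qquad W=\chi\Pi+C_0,\qquad d_2u_2^n=W-d_1u_1^m.
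\]
By d), $d_1u_1^m\leq W/2$, so that $d_2u_2^n\geq W/2$. On $\Omega$ we get $u_1\simeq\rho^{-\sigma}$ and $u_2\geq c\max(\rho^{-\sigma m/n},C_0^{1/n})$. Both functions are constant in space near $\partial\Omega$. Since $u_1^m\leq Cu_2^n$, we have
\[
\Theta:=\frac{md_1u_1^{m-1}}{nd_2u_2^{n-1}}\leq Cu_2^{1-n/m}.
\]
As $n>m$, we can fix $C_0$, independently of $T$, so that $\Theta\leq1/2$. We also have $\Theta\leq C\rho^b$, with $b=\sigma(1-m/n)>0$. By \eqref{ss},
\[
|\partial_tu_2|=\Big|\frac{\chi\partial_t\Pi}{nd_2u_2^{n-1}}-\Theta\Big(\chi\partial_tu-\frac1T\Big)\Big|\leq C\rho^{-\sigma q+b}+\frac1{2T}.
\]

Let $F_i=\partial_tu_i-d_i\Delta u_i^{m_i}$. Since $\rho\geq c$ wherever $\chi\neq1$, we find
\[
F_1+F_2=(\partial_tu_1-\Delta W)+\partial_tu_2\leq-c\rho^{-\sigma q}+C\rho^{-\sigma q+b}+C-\frac1{2T}\leq C-\frac1{2T}.
\]
We fix $T$ so small that $F_1+F_2\leq0$. By \eqref{ss} again, $|F_1|+|F_2|\leq C\rho^{-\sigma q}\leq Cu_1^q$.

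Choose $\vartheta\in C_c^\infty((1/2,2))$ with $0\leq\vartheta\leq1$ and $\vartheta(1)=1$. For $t<T$, define
\[
Q_i(t,x,a)=F_i(t,x)\ \vartheta\Big(\frac{a_1}{u_1(t,x)}\Big)\,\vartheta\Big(\frac{a_2}{u_2(t,x)}\Big).
\]
When $a$ stays in a bounded set, $Q$ vanishes for $(t,x)$ near $(T,0)$, because $u_1\to\infty$ there. So $Q$ is smooth up to $t=T$, and we set $Q(t)=Q(T)$ for $t>T$. It satisfies h1), h2) and $|Q|\leq Ca_1^q$. The pair $(u_1,u_2)$ solves \eqref{sys} on $[0,T)$, and it is the only solution with its data. Finally, $u_1(t,0)\geq U(0)(T-t)^{-1/(q-1)}$. This proves the first assertion.

For the second one, let $\Omega$ be the unit ball, and take $\chi$ radial and supported in $\{|x|<1/2\}$. Then $Q_1$ and $Q_2$ are locally Lipschitz functions of $t$, $\xi=\min(|x|^2,1/4)$, $a_1$ and $a_2$. We encode $t$ and $\xi$ in two more species.

Let $e$ be the first nonconstant radial Neumann eigenfunction, with $-\Delta e=\lambda e$ and $|e|\leq1$. It is a strictly monotone function of $|x|^2$, whose derivative does not vanish for $|x|<1$. Set $u_3=(2+e)^{1/n}$ and $u_4=1+2\lambda(T-t)$. These functions satisfy the no-flux condition and
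\[
\partial_tu_3-\Delta u_3^n=\lambda(u_3^n-2),\qquad\partial_tu_4-\Delta u_4^n=-2\lambda.
\]
We can write $\xi=X(u_3)$ and $t=\mathcal T(u_4)$, where $X:[0,\infty)\to[0,1/4]$ and $\mathcal T:[0,\infty)\to[0,T]$ are Lipschitz. In $Q_1$ and $Q_2$, we substitute $X(a_3)$ for $\xi$ and $\mathcal T(a_4)$ for $t$. Let $\Xi(a_3,a_4)\geq0$ be smooth, compactly supported in $(0,4^{1/n})\times(0,\infty)$, and equal to $1$ on the range of $(u_3,u_4)$. We set $Q_3=\lambda(a_3^n-2)\,\Xi$ and $Q_4=-2\lambda\,\Xi$, so that $Q_3+Q_4\leq0$. The resulting system is autonomous. It satisfies h1), h2) and the growth bound, and $(u_1,\dots,u_4)$ is a solution.
\QED

\appendix
\section{Proof of Lemma~\ref{L:DG}}\label{A:DG}

We write $u=a_i$ and $n=m_i$. By \eqref{short}, it suffices to work on $[t_1,T]$, and $u(t_1)\leq k_0$.

\medskip\noindent
{\it Step 1: a Hardy inequality.} For fixed $t$, let $\Psi=(r^{-2}-\Delta)^{-1}u$, so that $0<\Psi\leq\omega$. Let $\xi$ be a Lipschitz function. We multiply the equation for $\Psi$ by $\xi^2/\Psi$ and use $\nabla\Psi\cdot\nabla(\xi^2/\Psi)\leq|\nabla\xi|^2$. This gives
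\begin{equation}\label{Hardy}
\int_\Omega u\,\xi^2\leq\omega\int_\Omega\big(|\nabla\xi|^2+r^{-2}\xi^2\big).
\end{equation}

\medskip\noindent
{\it Step 2: an $L^s$ estimate.} Let $s\geq3$, $v=(u-k_0)_+$ and $\xi=v^{(s+n-1)/2}$. Where $v>0$, \eqref{diff} gives $\varphi_i'(u)\geq\delta_\star v^{n-1}$. Testing with $v^{s-1}$, we get
\[
\frac1s\frac{\ud}{\ud t}\int_\Omega v^s+c_s\int_\Omega|\nabla\xi|^2\leq F\int_\Omega v^{s-1}.
\]
Set $X=(\omega F)^{1/(n+1)}+\omega r^{-2}$. By \eqref{Hardy}, the inequality $v\leq u$, and Young's inequality,
\[
\frac\omega s\frac{\ud}{\ud t}\int_\Omega v^s\leq\int_\Omega\big(X^{n+1}v^{s-1}+c_sXv^{s+n-1}-c_sv^{s+n}\big)\leq C_sX^{s+n}-\frac{c_s}2\int_\Omega v^{s+n}.
\]
By H\"older's inequality, the right-hand side is negative as soon as $\|v\|_{L^s}$ exceeds a constant multiple of $X$. Since $v(t_1)=0$, we conclude that
\begin{equation}\label{Ls}
\sup_{t_1\leq t\leq T}\|v(t)\|_{L^s}\leq C_sX.
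\end{equation}

\medskip\noindent
{\it Step 3: level sets.} For $k\geq k_0$, let $v_k=(u-k)_+$ and $\mathcal U(k)=\sup_t|\{u(t)>k\}|$. Suppose that $0<\mathcal U(k)\leq|\Omega|/2$. The H\"older and Sobolev--Poincar\'e inequalities, with exponent $2N/(N-1)$ (or $\infty$ if $N=1$), give
\[
\|v_k\|_{L^2}^2\leq C\,\mathcal U(k)^{1/N}\|\nabla v_k\|_{L^2}^2.
\]
We test the inequality for $u$ with $v_k$, and use $\varphi_i'(u)\geq\delta_\star$ on $\{u>k\}$:
\[
\frac12\frac{\ud}{\ud t}\|v_k\|_{L^2}^2+c\,\mathcal U(k)^{-1/N}\|v_k\|_{L^2}^2\leq F\,\mathcal U(k)^{1/2}\|v_k\|_{L^2}.
\]
Since $v_k(t_1)=0$, it follows that $\|v_k(t)\|_{L^2}\leq CF\,\mathcal U(k)^{1/2+1/N}$ for all $t$. By Chebyshev's inequality,
\[
\mathcal U(k')\leq\frac{CF^2}{(k'-k)^2}\,\mathcal U(k)^{1+2/N}\qquad\text{for }k'>k.
\]
Take $k_j=k+d(1-2^{-j})$, where $d$ is a large multiple of $F\,\mathcal U(k)^{1/N}$. An induction gives $\mathcal U(k_j)\leq2^{-Nj}\mathcal U(k)$. Therefore
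\begin{equation}\label{Stamp}
\sup u\leq k+CF\,\mathcal U(k)^{1/N}.
\end{equation}
This also holds, trivially, if $\mathcal U(k)=0$.

Finally, take $k=k_0+C_s'X(1+F)^{N/s}$. If $C_s'$ is large enough, \eqref{Ls} gives
\[
\mathcal U(k)\leq\min(1,|\Omega|/2)\,(1+F)^{-N}.
\]
Then \eqref{Stamp} yields $\sup u\leq k+C$. The lemma follows by choosing $s\geq N/\epsilon$.
\QED

\begin{thebibliography}{99}

\bibitem{BDD1} H.~Bouton, L.~Desvillettes and H.~Dietert. Global strong solutions for the triangular Shigesada--Kawasaki--Teramoto cross-diffusion system in three dimensions and parabolic regularisation for increasing functions. Preprint, 2025.

\bibitem{BDD2} H.~Bouton, L.~Desvillettes and H.~Dietert. Simple proofs for the existence of smooth solutions to a reaction-diffusion system modeling reversible chemistry. arXiv:2605.23709, 2026.

\bibitem{CGV} M.~C. Caputo, T.~Goudon and A.~F. Vasseur. Solutions of the 4-species quadratic reaction-diffusion system are bounded and $C^\infty$-smooth, in any space dimension. {\em Anal. PDE}, 12:1773--1804, 2019.

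\bibitem{CV} M.~C. Caputo and A.~Vasseur. Global regularity of solutions to systems of reaction-diffusion with sub-quadratic growth in any dimension. {\em Comm. Partial Differential Equations}, 34:1228--1250, 2009.

\bibitem{DiB} E.~DiBenedetto. {\em Degenerate Parabolic Equations}. Springer, 1993.

\bibitem{FFKT} K.~Fellner, J.~Fischer, M.~Kniely and B.~Q. Tang. Global renormalised solutions and equilibration of reaction-diffusion systems with nonlinear diffusion. {\em J. Nonlinear Sci.}, 33, 2023.

\bibitem{FLT} K.~Fellner, E.~Latos and B.~Q. Tang. Global regularity and convergence to equilibrium of reaction-diffusion systems with nonlinear diffusion. {\em J. Evol. Equ.}, 20, 2020.

\bibitem{FMT} K.~Fellner, J.~Morgan and B.~Q. Tang. Global classical solutions to quadratic systems with mass control in arbitrary dimensions. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 37:281--307, 2020.

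\bibitem{Kan} Ya.~I. Kanel. Solvability in the large of a system of reaction-diffusion equations with the balance condition. {\em Differential Equations}, 26:331--339, 1990.

\bibitem{LPe} E.-H. Laamri and B.~Perthame. Reaction-diffusion systems with initial data of low regularity. {\em J. Differential Equations}, 269:9310--9335, 2020.

\bibitem{LP} E.-H. Laamri and M.~Pierre. Global existence for reaction-diffusion systems with nonlinear diffusion and control of mass. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 34:571--591, 2017.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva. {\em Linear and Quasilinear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem{Pie} M.~Pierre. Global existence in reaction-diffusion systems with control of mass: a survey. {\em Milan J. Math.}, 78:417--455, 2010.

\bibitem{PS1} M.~Pierre and D.~Schmitt. Blowup in reaction-diffusion systems with dissipation of mass. {\em SIAM Rev.}, 42:93--106, 2000.

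\bibitem{PS2} M.~Pierre and D.~Schmitt. Examples of finite time blow up in mass dissipative reaction-diffusion systems with superquadratic growth. {\em Discrete Contin. Dyn. Syst.}, 43, 2023.

\bibitem{Sou} Ph.~Souplet. Global existence for reaction-diffusion systems with dissipation of mass and quadratic growth. {\em J. Evol. Equ.}, 18:1713--1720, 2018.

\bibitem{Vaz} J.~L. V\'azquez. {\em The Porous Medium Equation: Mathematical Theory}. Oxford University Press, 2007.

\end{thebibliography}
\end{document}
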